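# Blowing up plain varieties one fraction at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the blow-up of a plain variety along a smooth subvariety is plain. A standard chart of the blow-up is obtained by adjoining fractions one at a time, and every intermediate variety is smooth. For a single fraction $g/f$, local coordinates come from the greatest common divisor of $f$ and $g$ on a line. A separate final section removes the usual assumption that the ground field is infinite.

## 1. Introduction

A *variety* is an integral scheme of finite type over a field $k$, and *smooth* means smooth over $k$. A variety is *plain at a point* $q$ if some open neighbourhood of $q$ is isomorphic to an open subset of an affine space. It is *plain*, or *uniformly rational*, if this holds at every point, rational or not.

**Theorem 1** ([BHSV, Theorem 4.4]). *Over an infinite field, the blow-up of a plain variety $X$ along a smooth closed subvariety $Z$ is plain.*

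### Known proofs

Over $\mathbb C$ the theorem goes back to Gromov [G, 3.5.E], who attributes it to Bogomolov. Bodnár, Hauser, Schicho and Villamayor [BHSV] proved it over infinite fields. The shortest account I know is that of Bogomolov and Böhning [BB, Proposition 2.6], who present Gromov's argument in the complex setting.

The proofs in [BHSV] and [BB] have the same three stages.

1. A general linear projection maps $Z\subset\mathbb A^n$, near a given point, isomorphically onto a hypersurface in $\mathbb A^{\dim Z+1}$. This is used without proof in [BB]. In [BHSV] it is proved using secant cones, Noether normalization, étaleness, completions and descent from the residue field.
2. The inverse of this projection is extended to a local automorphism that moves $Z$ into a linear subspace.
3. One standard chart of the blow-up is now visibly plain, but the others are not. To reach the remaining points, [BHSV] constructs new generators of the ideal, and [BB] repeats the construction in rotated coordinates.

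### What is new

We deduce Theorem 1 from a statement in which no centre appears.

**Lemma 2.** *Let $X=\operatorname{Spec}A$ be a plain variety over an infinite field, and let $u\in k(X)$. Then $\operatorname{Spec}A[u]$ is plain at each of its smooth points.*

Over $\mathbb C$, this lemma is equivalent to a result of Banecki on blow-ups of ideals with two generators [B, Proposition 2.4]. He proves it through a generic projection lemma for smooth germs and uses it for a different purpose. He quotes Theorem 1 from [G] and [BB].

The contributions of this note are the following.

- **One fraction is enough (§2).** Lemma 2 gives Theorem 1 in every codimension in a few lines, and it treats all standard charts alike. The hypersurface embedding theorem, the straightening of $Z$ and the extra covering argument are no longer needed.
- **A direct proof of the lemma (§3).** It uses a gcd of two polynomials in one variable, Nakayama's lemma and one explicit substitution. It applies unchanged to non-rational and non-closed points, and to imperfect fields.
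- **Finite fields (§4).** Lemma 2 and Theorem 1 hold over every field. I have not found this extension in the literature.

Sections 2 and 3 are the entire proof of Theorem 1. The only general position they require is the choice of one line, by the classical count of secants that also appears in [BHSV]. The use of Nakayama's lemma and generators of the form $(y-s,r)$ also occur in [B]. Dividing one such generator by the other is the chart used in all the proofs above.

We take for granted the Jacobian criterion, the standard affine charts of a blow-up, elementary dimension theory and Nakayama's lemma. We also use the following remark. A variety $Y$ is plain at $q$ if $\mathcal O_{Y,q}$ is the localization of a polynomial $k$-algebra at a prime. Indeed, the resulting birational map to affine space and its inverse are regular at $q$ and at its image, so they identify open neighbourhoods of these points.

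## 2. The lemma implies the theorem

The blow-up is an isomorphism over $X\setminus Z$. Near a point of $Z$, we may assume that $X=\operatorname{Spec}A$ and that the ideal of $Z$ has generators $f_0,\dots,f_m$ whose differentials are everywhere linearly independent. Put
$$A_i=A[f_1/f_0,\dots,f_i/f_0]\qquad(0\le i\le m).$$
Up to renumbering the generators, every standard chart of the blow-up is $\operatorname{Spec}A_m$.

Each $\operatorname{Spec}A_i$ is smooth, because it is a chart of the blow-up of $X$ along the smooth subscheme $f_0=\dots=f_i=0$. (Explicitly, blowing up commutes with flat base change. So $\operatorname{Spec}A_i$ is the pull-back of a standard chart of $\operatorname{Bl}_0\mathbb A^{i+1}$ under the smooth map $(f_0,\dots,f_i)\colon X\to\mathbb A^{i+1}$.)

Since $A_0=A$ and $A_i=A_{i-1}[f_i/f_0]$, applying Lemma 2 $m$ times shows that $\operatorname{Spec}A_m$ is plain. ∎

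## 3. Proof of the lemma

The variety $H=\operatorname{Spec}A[u]$ is the closure of the graph of $u$ in $X\times\mathbb A^1$. The question is local on $X$, so we may take $X=\mathbb A^n$. Write $u=g/f$ with coprime polynomials $f,g$. Then $H$ is the irreducible hypersurface $g-uf=0$ in $\mathbb A^{n+1}$.

Let $q$ be a smooth point of $H$. Let $K$ be an algebraic closure of its residue field, and let $(a,c)\in K^n\times K$ be its coordinates. Put $B=\mathcal O_{H,q}$, and let $\mathcal O\subset B$ be the local ring of $\mathbb A^n_k$ at the image of $q$. An element of either ring has a value in $K$, and is a unit exactly when this value is nonzero.

If $f(a)\neq0$, then $B=\mathcal O$ and we are done. So assume $f(a)=0$, and hence $g(a)=0$. Smoothness at $q$ then says that the linear form $d_ag-c\,d_af$ is nonzero.

**Step 1: choose a line.** There is a vector $v\in k^n$ such that

- (a) $(d_ag-c\,d_af)(v)\ne0$;
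- (b) the homogeneous part of $f$ of highest degree does not vanish at $v$;
- (c) $a$ is the only common zero of $f$ and $g$ on the line $a+Kv$.

Indeed, $f$ and $g$ are coprime, so their common zero set $W\subset K^n$ has dimension at most $n-2$. A vector violating (c) lies in the image of the map
$$W\times K\to K^n,\qquad(e,\lambda)\mapsto\lambda(e-a),$$
whose source has dimension at most $n-1$. Thus all three conditions hold outside a proper closed subset of $K^n$. Since $k$ is infinite, $k^n$ is Zariski dense in $K^n$, so $v$ exists.

Choose linear coordinates $(x,y)=(x_1,\dots,x_{n-1},y)$ over $k$ in which $v=(0,\dots,0,1)$, and write $a=(a',b)$. By (b), $f$ is monic in $y$ up to a nonzero constant. Condition (a) becomes
$$\partial_yg(a)-c\,\partial_yf(a)\neq0.\tag{1}$$

**Step 2: lift the gcd.** Let $R=\{P/Q: P,Q\in k[x],\ Q(a')\ne0\}$. This is a local ring, with maximal ideal $\mathfrak m$ and residue field $\kappa=k(a')$, and $R[y]\subset\mathcal O$.

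By (c), $b$ is the only common root of $f(a',y)$ and $g(a',y)$. By (1), it is a simple root of at least one of them. Their gcd is therefore $y-b$, in $K[y]$ and hence in $\kappa[y]$.

The $R$-module $M=R[y]/(f,g)$ is finite by (b), and $M/\mathfrak mM=\kappa[y]/(y-b)$ is spanned by $1$. Nakayama's lemma gives $M=R\cdot1$. In particular,
$$z:=y-s\in(f,g)\mathcal O\quad\text{for some }s\in R.\tag{2}$$

**Step 3: write down the coordinates.** Write $z=\alpha f+\beta g$ with $\alpha,\beta\in\mathcal O$. Applying $\partial_y$ at $a$ gives $1=\alpha(a)\,\partial_yf(a)+\beta(a)\,\partial_yg(a)$, so $\alpha$ or $\beta$ is a unit. Hence $(f,g)\mathcal O=(z,h)\mathcal O$, where $h$ is $g$ or $f$. Put $r=h(x,s)\in R$. Since $h\equiv r \pmod z$, we have
$$(f,g)\mathcal O=(z,r)\mathcal O.$$
We show that $x_1,\dots,x_{n-1}$ and $w=z/r$ are the required coordinates.

Write $f=f_1z+f_0r$ and $g=g_1z+g_0r$ with $f_i,g_i\in\mathcal O$. The equation $g=uf$ becomes
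$$(g_1-uf_1)\,z=(uf_0-g_0)\,r.$$
Both $z$ and $r$ vanish at $a$, while $\partial_yz=1$ and $\partial_yr=0$. So $f_1(a)=\partial_yf(a)$ and $g_1(a)=\partial_yg(a)$, and (1) says that $g_1-uf_1$ is a unit of $B$. As $z\neq0$, it follows that $r\ne0$ and $w=z/r\in B$.

In the other direction,
$$y=s+rw,\qquad u=\frac{g_1w+g_0}{f_1w+f_0}.\tag{3}$$
The denominator $f_1w+f_0=f/r$ is a unit of $B$, because $r\in(f,g)B=fB$.

Let $C\subset B$ be the localization of $k[x,w]$ at the prime of elements vanishing at $q$. Every element of $C$ with nonzero value at $q$ is invertible in $C$. So $C$ contains $R$. By (3) it then contains $y$, hence $\mathcal O$, hence $u$, hence $B$. Thus $B=C$.

Finally, $k(x,w)=k(x,y)$ has transcendence degree $n$, so $k[x,w]$ is a polynomial ring. Therefore $H$ is plain at $q$. ∎

This completes the proof of Theorem 1.

**Example.** Take the surface $y=u(x^2+y^2)$ at the origin, which is [BHSV, Example 3.3] with the variables renamed. The $y$-axis satisfies (a)–(c), and we may take $z=y$ and $r=x^2$. The coordinates are $x$ and $w=y/x^2=u/(1-uy)$. The inverse map is $y=x^2w$, $u=w/(1+x^2w^2)$.

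## 4. Complement: finite fields

This section is not needed for Theorem 1.

**Theorem 3.** *Lemma 2 and Theorem 1 also hold over finite fields.*

The assumption that $k$ is infinite was used only to choose the line in Step 1. Over a finite field a suitable line may not exist, and we use a curve instead.

*Proof.* Section 2 works over any field, so it suffices to prove the lemma. Let $k$ be finite of characteristic $p$, and keep the notation that precedes Step 1. The plain locus is open, and every smooth point specializes to a closed smooth point. So we may assume that $q$ is closed and $K=\bar k$.

As before, we may assume $f(a)=g(a)=0$, which forces $n\ge2$. Name the coordinates $(\xi,t,y)$, with $\xi=(\xi_1,\dots,\xi_{n-2})$, in an order for which (1) holds.

We are free to add to one coordinate the $p$-th power of a polynomial in the others. Such a change preserves the differentials of the coordinates, and hence preserves (1). We use these changes for two normalizations.

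*(i) We may assume that $D=k[\xi,t,y]/(f,g)$ is finite over $k[\xi]$.*

We use Nagata's substitution from the proof of Noether normalization. If $P(T_1,\dots,T_j,Y)\ne0$ and $e>\deg P$, then
$$P(T_1+Y^e,\dots,T_j+Y^{e^j},Y)$$
is monic in $Y$ up to a nonzero constant, because distinct monomials of $P$ give distinct top powers of $Y$. We take $e$ divisible by $p$.

Apply this first to $f$, with $Y=y$. Since $f$ and $g$ are coprime, their resultant with respect to $y$ is a nonzero element of $(f,g)\cap k[\xi,t]$. Apply the substitution to this resultant, with $Y=t$. Now, in $D$, the element $y$ is integral over $k[\xi,t]$ and $t$ is integral over $k[\xi]$.

*(ii) Without changing $\xi$, we may assume that $a=(\xi_0,t_0,0)$ with $t_0\ne0$.*

Write $a=(\xi_0,t_0,y_0)$, and put $L=k(y_0)$ and $E=L(t_0)$. We claim that $k(t_0+\lambda)=E$ for some $\lambda\in L$.

If $\lambda$ fails, then $t_0+\lambda$ lies in a maximal proper subfield $F\supset k$ of $E$. In that case $LF=E$, so $[L:L\cap F]=[E:F]$, and this degree determines $F$. The $\lambda\in L$ with $t_0+\lambda\in F$ form a coset of $L\cap F$. So the number of failing $\lambda$ is at most a sum of cardinalities of distinct proper subfields of $L$. These are distinct powers of $p$ smaller than $|L|$, so their sum is less than $|L|$. This proves the claim.

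Since $L$ is perfect, $\lambda=P(y_0)^p$ for some $P\in k[y]$. Replacing $t$ by $t+P(y)^p$ gives $y_0\in k(t_0)$. In the same way, adding a suitable $Q(t)^p$ to $y$ gives $y_0=0$. Finally, add $1$ to $t$ if $t_0=0$.

*(iii) The replacement for Steps 1 and 2.*

By (i), only finitely many common zeros of $f$ and $g$ in $K^n$ have $\xi=\xi_0$. Every nonzero element of $K$ is a root of unity. So there is a positive multiple $N$ of $p$ such that each of these zeros satisfies $y=0$ or $y^N=1$. Put
$$\tau=t\,(1-y^N),\qquad x=(\xi,\tau).$$
Since $1-y^N$ is a unit of $\mathcal O$, this ring is also a localization of the polynomial ring $k[x,y]$. Since $\partial_y\tau=0$, the derivation $\partial_y$ is the same in both coordinate systems.

Let $(R,\mathfrak m,\kappa)$ be the local ring of $k[x]$ at $x(a)=(\xi_0,t_0)$. By (i), $M=D\otimes_{k[x]}R$ is a finite $R$-module. As $t_0\neq0$, we have
$$M/\mathfrak mM=\kappa\big[y,(1-y^N)^{-1}\big]\big/(\bar f,\bar g),$$
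where the bar denotes the substitution $\xi=\xi_0$, $t=t_0/(1-y^N)$.

By the choice of $N$, the only common zero of $\bar f$ and $\bar g$ with $y^N\ne1$ is $y=0$. The function $t_0/(1-y^N)$ has derivative zero, so (1) shows that this zero is simple for $\bar f$ or $\bar g$. Thus $M/\mathfrak mM=\kappa$, and Nakayama's lemma gives $M=R\cdot1$. The natural map $M\to\mathcal O/(f,g)\mathcal O$ now yields (2).

Multiply $f$ and $g$ by the same power of $1-y^N$, so that both lie in $k[x,y]$. This preserves $u=g/f$, the equalities $f(a)=g(a)=0$, and statements (1) and (2). Step 3 uses nothing else about $f$ and $g$, and $B$ is still the localization of $\mathcal O[u]$ at $q$. So Step 3 applies verbatim, and $H$ is plain at $q$. ∎

## References

[B] J. Banecki, *Uniform rationality of products with the plane*, arXiv:2508.07729 (2025).

[BHSV] G. Bodnár, H. Hauser, J. Schicho and O. Villamayor, *Plain varieties*, Bull. London Math. Soc. 40 (2008), 965–971; arXiv:0810.2379. Numbering follows the arXiv version.

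[BB] F. Bogomolov and C. Böhning, *On uniformly rational varieties*, Amer. Math. Soc. Transl. Ser. 2, vol. 234 (2014), 33–48; arXiv:1307.0102.

[G] M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989), 851–897.
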